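\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\DeclareMathOperator{\ext}{ex}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Av}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}

\title{Hypergraphs of even girth on generalized polygons\\ and other pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $r$-uniform hypergraph of girth at least $2k+2$ on $N$ vertices has $O(N^{1+1/k})$ edges, and the exponent is conjectured to be sharp. We show that for all $r\geq3$ and $k\geq2$ it cannot be attained by a hypergraph built on a pseudorandom graph. If a graph $G$ has degree about $N^{1/k}$ and few large eigenvalues, then at most $N^{1+1/k-\varepsilon}$ edges of such a hypergraph contain an edge of $G$, with an explicit $\varepsilon>0$. This applies to generalized $(k+1)$-gons of order $(q,q)$, to graphs of bounded complexity over finite fields with few paths of length $k$, and to hypergraphs with a vertex-transitive quasirandom group. The conjecture itself is not settled here.
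\end{abstract}

\section{Introduction}
By a \emph{hypergraph} $\mathcal H=(V,E)$ we mean a finite set $V$ of vertices with a family $E$ of distinct subsets of $V$, the edges. It is \emph{$r$-uniform} when all edges have size $r$, so that graphs are the case $r=2$. We write $\deg v$ for the number of edges through $v$. A $3$-uniform hypergraph is \emph{$3$-partite} with classes $V_1,V_2,V_3$ if every edge has one vertex in each class. A \emph{walk} of length $\ell$ is a sequence $v_0,e_1,v_1,\ldots,e_\ell,v_\ell$ in which $v_{j-1}$ and $v_j$ are two different vertices of the edge $e_j$. It is \emph{closed} if $v_\ell=v_0$. A closed walk with $\ell\geq2$, with distinct $v_1,\ldots,v_\ell$ and distinct $e_1,\ldots,e_\ell$, is a \emph{cycle}. The \emph{girth} is the length of a shortest cycle. Eigenvalues of a graph are those of its adjacency matrix, counted with multiplicity.

Write $\ext_r(N,g)$ for the largest size of an $r$-uniform hypergraph with $N$ vertices and no cycle shorter than $g$. For $g\in\{2k+1,2k+2\}$ one has $\ext_r(N,g)=O(N^{1+1/k})$, see \cite{GL}, and it is conjectured that $\ext_r(N,g)=N^{1+1/k-o(1)}$, see \cite{SV}. For $r\geq3$ this is known when $g=4$ \cite{RS,EFR} and when $g=5$, $r\leq6$ \cite{LV,HTT}. These constructions place their edges on a pseudorandom graph of degree about $N^{1/k}$: a complete graph, a polarity graph, or the Cayley graph of a parabola. Where necessary they then discard edges by means of Behrend's sets, which costs only a factor $N^{o(1)}$. For larger even girth, Parvatov \cite{Par} obtained $\ext_r(N,6)\geq N^{11/8-o(1)}$ and $\ext_r(N,8)\geq N^{11/9-o(1)}$ from unbalanced generalized polygons, against the conjectured exponents $3/2$ and $4/3$. In the other direction, $\ext_r(N,6)=o(N^{3/2})$ for $r\geq3$ \cite{CFSZ}, and the removal lemma behind this bound has been extended to longer cycles \cite{Pas,Zha}. A bound of this kind is compatible with a loss of $N^{o(1)}$.

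Below we prove that for every even girth from $6$ on, this way of building hypergraphs loses a power of $N$. Let $G$ be an $N$-vertex graph with degrees at most $N^{1/k+\varepsilon}$ and with at most $N^\varepsilon$ eigenvalues of absolute value above $N^{1/k-\delta}$, where $\varepsilon=\delta/(250k^2)$. Then, for large $N$, in any hypergraph of girth at least $2k+2$ on the same vertices, with edges of size at least $3$, fewer than $N^{1+1/k-\varepsilon}$ edges contain an edge of $G$ (Theorem \ref{th_1}). Only one pair in each edge is tied to $G$. The choice of these pairs, and of all the other vertices, is arbitrary. Polygons, algebraic graphs and symmetric hypergraphs are treated in Theorems \ref{th_2} and \ref{th_3}. The statement fails for $k=1$ by \cite{RS}, for girth $5$ by \cite{LV}, and for edges of size $2$ because of the polygons themselves.

We do not obtain a new bound for $\ext_r(N,2k+2)$ without a hypothesis on $G$. What is proved without such a hypothesis is Lemma \ref{lem_1}: a hypergraph near the conjectured size must have many large singular values at every scale.

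The idea of producing odd cycles from a triangle with a pendant path, at polynomial cost, comes from the work of Gishboliner, Shapira and Wigderson on dense graphs \cite{GSW}. Controlling odd cycles by even ones comes from \cite{CFSZ}, and the use of Schatten norms for this purpose from \cite{Pas}. The usual transfer from dense to pseudorandom graphs \cite{CFZ} passes through a nonnegative dense model, and its losses are too large to give a power saving. We work instead with a model that takes both signs.

\section{Two observations}
Fix $k\geq2$. Up to and including Lemma \ref{lem_1}, $\mathcal H=(V_1\sqcup V_2\sqcup V_3,E)$ is a $3$-partite $3$-uniform hypergraph of girth at least $2k+2$, with $E\neq\emptyset$ and all degrees at least $d>0$. Put
\begin{align*}
C_k=(4k+2)^{2k+1},\qquad K=C_k\,|E|\,d^{-k-1}.
\end{align*}

We give $\mathbb R^E$ the inner product $\Av_e f(e)g(e)$, where $\Av$ denotes the uniform average. An operator $X$ on this space is identified with its \emph{kernel}, defined by $(Xf)(u)=\Av_eX(u,e)f(e)$. Thus
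\begin{align*}
\tr X=\Av_eX(e,e),\qquad \langle X,Y\rangle:=\tr XY^*=\Av_{u,e}X(u,e)Y(u,e).
\end{align*}
The pointwise product of kernels is $X\circ Y$, and $\varphi\otimes\psi$ is the kernel $\varphi(u)\psi(e)$. The operator of multiplication by $\varphi$ is $M_\varphi$. By $\|X\|_p$ we mean the $\ell^p$ norm of the sequence of singular values. In particular, $\|X\|_\infty$ is the operator norm and $\|X\|_2^2=\langle X,X\rangle$. We use $|\tr X|\leq\|X\|_1$ and H\"older's inequality $\|XY\|_p\leq\|X\|_{p'}\|Y\|_{p''}$, where $1/p=1/p'+1/p''$.

Let $P_i$ be the orthogonal projection onto the functions that depend only on the vertex in $V_i$. Its kernel is $|E|/\deg v$ when $u$ and $e$ share a vertex $v\in V_i$, and is $0$ otherwise.

\paragraph*{First observation}
In a closed walk of length $\ell\leq2k+1$, every edge that occurs must occur at least twice. Indeed, if $e_j$ occurs once, then the rest of the walk joins $v_j$ to $v_{j-1}$ without using $e_j$. A shortest walk with this property forms, together with $e_j$, a cycle of length at most $\ell$. Hence at least $\lceil\ell/2\rceil$ steps use an edge that was used earlier. This part of the argument applies to every hypergraph of girth at least $2k+2$.

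Now fix indices $i_0,i_1,\ldots,i_\ell=i_0$ in $\{1,2,3\}$, with consecutive indices different. Start at a vertex $v\in V_{i_0}$. At step $j$, choose a uniformly random edge through the current vertex and move to its vertex in $V_{i_j}$. Let $\pi(v)$ be the probability of ending at $v$. Given the past, a step uses an earlier edge with probability at most $\ell/d$. Summing over the possible positions of $\lceil\ell/2\rceil$ such steps gives
\begin{align}\label{eq_return}
\pi(v)\leq2^\ell(\ell/d)^{\lceil\ell/2\rceil}\leq C_k\,d^{-\lceil\ell/2\rceil}.
\end{align}
For every edge $e$ through $v$ we therefore have
\begin{align}\label{eq_diag}
(P_{i_0}P_{i_1}\cdots P_{i_\ell})(e,e)=\frac{|E|}{\deg v}\,\pi(v)\leq
\begin{cases}
K&\textrm{if }\ell=2k,\\
K/d&\textrm{if }\ell=2k+1.
\end{cases}
\end{align}
The trace obeys the same bounds. The kernels of the $P_i$ are nonnegative, so the bounds for the absolute value of the trace persist when operators $M_\chi$ with $|\chi|\leq1$ are inserted between the factors. In particular, for $i\neq j$,
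\begin{align}\label{eq_schatten}
\|P_iM_\chi P_j\|_{2k}^{2k}=\tr\,(P_iM_\chi P_jM_\chi P_i)^k\leq K.
\end{align}

\paragraph*{Second observation}
Let $\|X\|_*$ be the least value of $\sum_j|c_j|$ over all representations
\begin{align*}
X=\sum_jc_j\,\varphi_j\otimes\psi_j,\qquad|\varphi_j|\leq1,\ |\psi_j|\leq1.
\end{align*}
For such a representation, $X\circ Y=\sum_jc_jM_{\varphi_j}YM_{\psi_j}$. Directly from the definition,
\begin{align}\label{eq_star}
\|X\circ Y\|_*\leq\|X\|_*\|Y\|_*,\qquad|\langle X,Y\rangle|\leq\|X\|_*\|Y\|_\infty.
\end{align}
Grothendieck's inequality, see \cite{Pis}, says that for every real matrix $(y_{ue})$ and all Euclidean vectors $p_u,q_e$ of length at most $1$,
\begin{align*}
\Big|\sum_{u,e}y_{ue}\,p_u\cdot q_e\Big|\leq2\max_{|\varphi|,|\psi|\leq1}\Big|\sum_{u,e}y_{ue}\varphi(u)\psi(e)\Big|.
\end{align*}
The maximum on the right is the norm dual to $\|\cdot\|_*$. Consequently, for arbitrary vectors,
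\begin{align}\label{eq_groth}
X(u,e)=p_u\cdot q_e\quad\textrm{implies}\quad\|X\|_*\leq2\max_u|p_u|\,\max_e|q_e|.
\end{align}

\section{The main estimate}
\paragraph{Removing the small singular values}
Let $1=s_1\geq s_2\geq\ldots$ be the nonzero singular values of $P_1P_2$. There are orthonormal systems $(f_i)$ in the image of $P_1$ and $(g_i)$ in the image of $P_2$ such that $P_2f_i=s_ig_i$ and $P_1g_i=s_if_i$. Applying \eqref{eq_diag} to $(P_1P_2P_1)^k$ and $(P_2P_1P_2)^k$, we get for every $e$
\begin{align}\label{eq_moment}
\sum_is_i^{2k}f_i(e)^2\leq K,\qquad\sum_is_i^{2k}g_i(e)^2\leq K,\qquad1\leq\sum_is_i^{2k}\leq K.
\end{align}
Let $A=\cdots P_2P_1$ be the alternating product of $k$ projections $P_1,P_2$ that ends in $P_1$. Its kernel is nonnegative, and each of its rows and columns has average $1$. With $h_i=f_i$ for odd $k$ and $h_i=g_i$ for even $k$, we have
\begin{align*}
A=\sum_is_i^{k-1}\,h_i\otimes f_i,\qquad AP_2=\sum_is_i^k\,h_i\otimes g_i.
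\end{align*}
For $0<t<1$, let $A_t$ be the part of the first sum with $s_i>t$. Fix $\theta$ with $1/d\leq\theta<1$, and put
\begin{align*}
L=L(\theta)=\sum_{s_i>\theta}s_i^k\geq1.
\end{align*}

We claim that all kernels $X$ and $Y$ satisfy
\begin{align}\label{eq_key}
\big|\big\langle X\circ(A_\theta P_2),\ (Y\circ A_\theta)P_3\big\rangle\big|\leq3\theta K\,\|X\|_*\|Y\|_*.
\end{align}
After expanding $X$ and $Y$, it is enough to prove $|\Lambda(A_\theta,A_\theta)|\leq3\theta K$, where
\begin{align*}
\Lambda(F,F')=\tr\big(M_\varphi FP_2M_\psi P_3M_\chi F'^{\,*}\big),\qquad|\varphi|,|\psi|,|\chi|\leq1.
\end{align*}
The product $AP_2P_3A^*$ is of the type in \eqref{eq_diag} with $\ell=2k+1$. Hence $|\Lambda(A,A)|\leq K/d\leq\theta K$. Also
\begin{align*}
\Lambda(A,A)-\Lambda(A_\theta,A_\theta)=\Lambda(A-A_\theta,A)+\Lambda(A_\theta,A-A_\theta).
\end{align*}
All the arguments on the right satisfy $F=FP_1$. So between $F$ and $F'^{\,*}$ we may write the three factors $P_1P_2$, $P_2M_\psi P_3$ and $P_3M_\chi P_1$, each of which is covered by \eqref{eq_schatten}. By \eqref{eq_moment},
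\begin{align*}
\|A_\theta\|_{\frac{2k}{k-1}}\leq\|A\|_{\frac{2k}{k-1}}\leq K^{\frac{k-1}{2k}},\qquad
\|A-A_\theta\|_{\frac{2k}{k-2}}\leq\theta K^{\frac{k-2}{2k}},
\end{align*}
where the last norm is the operator norm if $k=2$. Since $3+(k-1)+(k-2)=2k$, H\"older's inequality bounds each of the two terms by $\theta K$. This proves \eqref{eq_key}.

We now suppose that
\begin{align}\label{eq_assume}
\theta K^4L^{18}<10^{-35},
\end{align}
and find $X$ and $Y$ that violate \eqref{eq_key}.

\paragraph{A bounded kernel}
Define
\begin{align*}
U=\Big\{u:\sum_{s_i>\theta}s_i^kh_i(u)^2\leq4L\Big\},\qquad
U'=\Big\{e:\sum_{s_i>\theta}s_i^kg_i(e)^2\leq4L\Big\}.
\end{align*}
By Markov's inequality, each of these sets contains at least three quarters of $E$. Put
\begin{align*}
I=1_U\otimes1_{U'},\qquad W=I\circ(A_\theta P_2),\qquad S=W\circ W.
\end{align*}
By \eqref{eq_groth} and \eqref{eq_star}, $\|W\|_*\leq8L$ and $\|S\|_*\leq64L^2$. The kernels $I$ and $W$ depend on their second argument only through its vertex in $V_2$, so $IP_2=I$ and $WP_2=W$.

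Since $\|A-A_\theta\|_\infty\leq\theta$, exchanging $A$ and $A_\theta$ in an inner product with $I$, $W$ or $S$ changes it by at most $64L^2\theta$. This is less than $1/200$ by \eqref{eq_assume}. The row and column averages of $A$ give $\langle A,I\rangle\geq1/2$, and hence
\begin{align*}
\Av W=\langle A_\theta P_2,I\rangle=\langle A_\theta,I\rangle\geq\frac13,\qquad
\langle A_\theta,W\rangle=\langle A_\theta P_2,W\rangle=\Av S\geq(\Av W)^2\geq\frac19.
\end{align*}
It follows that $\langle A,W\rangle\geq1/10$. As $A$ is a probability density on $E\times E$, the Cauchy--Schwarz inequality gives $\langle A,S\rangle\geq1/100$. Exchanging once more, we obtain
\begin{align}\label{eq_positive}
\langle A_\theta,S\rangle\geq\frac1{200}.
\end{align}

\paragraph{A second truncation}
Define $\tau\in(0,1)$ by
\begin{align*}
\tau^{k-1}=25600^{-2}L^{-5}K^{-1/2}.
\end{align*}
By \eqref{eq_assume}, $\tau\geq\tau^{k-1}\geq\theta$. Consider the kernels
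\begin{align*}
Z=(S\circ A_\theta)P_3,\qquad Z_0=(S\circ A_\tau)P_3.
\end{align*}
By \eqref{eq_positive}, $\|Z\|_2\geq\Av Z=\langle A_\theta,S\rangle\geq1/200$. To compare $Z$ with $Z_0$, note that
\begin{align*}
\|A_\theta-A_\tau\|_{\frac{2k}{k-1}}=\Big(\sum_{\theta<s_i\leq\tau}s_i^{2k}\Big)^{\frac{k-1}{2k}}
\leq(\tau^kL)^{\frac{k-1}{2k}}\leq\tau^{\frac{k-1}2}L^{\frac12}.
\end{align*}
Expanding $S$ expresses $Z-Z_0$ as a combination of operators $M_\varphi(A_\theta-A_\tau)(P_1M_\psi P_3)$. H\"older's inequality and \eqref{eq_schatten} then give
\begin{align*}
\|Z-Z_0\|_2\leq64L^2\cdot\tau^{\frac{k-1}2}L^{\frac12}\cdot K^{\frac1{2k}}\leq\frac1{400}.
\end{align*}
Therefore
\begin{align}\label{eq_lower}
\langle Z_0,Z\rangle\geq\|Z\|_2\big(\|Z\|_2-\|Z-Z_0\|_2\big)\geq\frac1{80000}.
\end{align}

On the other hand, $ZP_3=Z$ and $S=W\circ(A_\theta P_2)$, so
\begin{align*}
\langle Z_0,Z\rangle=\langle S\circ A_\tau,Z\rangle
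=\big\langle(W\circ A_\tau)\circ(A_\theta P_2),\ (S\circ A_\theta)P_3\big\rangle.
\end{align*}
This is the inner product in \eqref{eq_key} with $X=W\circ A_\tau$ and $Y=S$. For $s_i>\tau$ we have $s_i^{k-1}\leq\tau^{-k-1}s_i^{2k}$. Hence \eqref{eq_moment} and \eqref{eq_groth}, together with $k+1\leq3(k-1)$, give
\begin{align*}
\|A_\tau\|_*\leq2K\tau^{-k-1}\leq2\cdot25600^6\,K^{5/2}L^{15}.
\end{align*}
Now \eqref{eq_key} and \eqref{eq_assume} yield
\begin{align*}
\langle Z_0,Z\rangle\leq3\theta K\cdot8L\,\|A_\tau\|_*\cdot64L^2
\leq3072\cdot25600^6\,\theta K^{7/2}L^{18}<10^{-5},
\end{align*}
contrary to \eqref{eq_lower}. So \eqref{eq_assume} is impossible, and we have proved the following.

\begin{lem}\label{lem_1}
Let $k\geq2$, and let $\mathcal H$ be a $3$-partite $3$-uniform hypergraph of girth at least $2k+2$, with edge set $E\neq\emptyset$ and all degrees at least $d$. Put $K=C_k|E|d^{-k-1}$. For every $\theta$ with $1/d\leq\theta<1$, the singular values $s_i$ of $P_1P_2$ satisfy
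\begin{align*}
\Big(\sum_{s_i>\theta}s_i^k\Big)^{18}\geq\frac{10^{-35}}{\theta K^4}.
\end{align*}
$\square$
\end{lem}

\paragraph{The upper bound}
Fix $0<\delta\leq1$ and put $\varepsilon=\delta/(250k^2)$. In this paragraph the implied constants depend only on $k$. Let $G$ be a graph on $N$ vertices, with degrees at most $N^{1/k+\varepsilon}$ and with at most $N^\varepsilon$ eigenvalues of absolute value above $\lambda=N^{1/k-\delta}$. Suppose that a hypergraph of girth at least $2k+2$ on the same vertices has $m=\lceil N^{1+1/k-\varepsilon}\rceil$ edges, each of size at least $3$ and each containing an edge of $G$. In each of them choose an ordered triple $(a,x,y)$ of distinct vertices with $ax\in G$. The chosen edges $ax$ are distinct, because there is no cycle of length $2$.

Split the adjacency matrix of $G$ as $B=B_0+B_1$, where $B_0=\sum_j\mu_j\xi_j\xi_j^{\mathsf T}$ is the part of the spectral decomposition with $|\mu_j|>\lambda$. Then $B_1$ has operator norm at most $\lambda$. Call a vertex $v$ \emph{heavy} if $\sum_j\xi_j(v)^2>2N^{3\varepsilon-1}$. There are at most $N^{1-2\varepsilon}/2$ heavy vertices, and they meet at most $m/2$ edges of $G$. If neither $a$ nor $x$ is heavy, then
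\begin{align}\label{eq_flat}
|B_0(a,x)|\leq2N^{1/k+4\varepsilon-1}.
\end{align}

Discard the triples in which $a$ or $x$ is heavy. By averaging over all partitions of the vertices into $V_1,V_2,V_3$, we find one for which at least $m/54$ of the remaining triples lie in $V_1\times V_2\times V_3$. Keep only those. Put $d=m/(54N)$, and repeatedly delete a vertex that lies in fewer than $d$ triples. Fewer than $Nd=m/54$ triples are lost, so some survive. Shrinking and deleting edges creates no cycles. We thus obtain a hypergraph as in Lemma \ref{lem_1}, with
\begin{align*}
d\geq N^{1/k-\varepsilon}/54,\qquad K=O(N/d^k)=O(N^{k\varepsilon}),
\end{align*}
and with no heavy vertex in $V_1\cup V_2$. Take $\theta=N^{-\delta/(5k)}$. For large $N$ we have $1/d\leq\theta<1$.

It remains to estimate $L(\theta)$. Let $T$ be the $V_1\times V_2$ matrix with $T(a,x)=(\deg a\,\deg x)^{-1/2}$ if $a$ and $x$ lie in a common triple, and $T(a,x)=0$ otherwise. Its nonzero singular values are the $s_i$, with unit singular vectors
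\begin{align*}
\hat f_i(a)=f_i(a)\sqrt{\deg a/|E|},\qquad\hat g_i(x)=g_i(x)\sqrt{\deg x/|E|}.
\end{align*}
Here $f_i$ and $g_i$ are regarded as functions on $V_1$ and $V_2$. Let $T_\theta$ be the part of $T$ with $s_i>\theta$. Then $T_\theta(a,x)=p_a\cdot q_x$, where $p_a=(\sqrt{s_i}\,\hat f_i(a))_{s_i>\theta}$ and $q_x=(\sqrt{s_i}\,\hat g_i(x))_{s_i>\theta}$. By the identity in \eqref{eq_diag}, the sum $\sum_is_i^{2k}\hat f_i(a)^2$ is a return probability $\pi(a)$ with $\ell=2k$, and likewise for $x$. So \eqref{eq_return} gives
\begin{align*}
|p_a|^2,\ |q_x|^2\leq\rho:=C_k\theta^{-2k}d^{-k}=O(N^{2\delta/5+k\varepsilon-1}).
\end{align*}
Put
\begin{align*}
\Sigma=\sum_{s_i>\theta}s_i^2=\sum_{a,x}T(a,x)T_\theta(a,x)=\sum_{a,x}T_\theta(a,x)^2.
\end{align*}
The matrix $T$ is supported on edges of $G$, and $\sum_{a,x}T(a,x)^2\leq N/d$. By the Cauchy--Schwarz inequality,
\begin{align*}
\Sigma^2\leq\frac Nd\sum_{a,x}B(a,x)T_\theta(a,x)^2.
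\end{align*}
By \eqref{eq_flat}, the contribution of $B_0$ to the last sum is at most $2N^{1/k+4\varepsilon-1}\Sigma$. Since $T_\theta(a,x)^2$ is the scalar product of the tensor squares of $p_a$ and $q_x$, the contribution of $B_1$ is at most
\begin{align*}
\lambda\Big(\sum_a|p_a|^4\Big)^{1/2}\Big(\sum_x|q_x|^4\Big)^{1/2}\leq\lambda N\rho^2.
\end{align*}
Altogether,
\begin{align*}
\Sigma^2\leq O(N^{5\varepsilon})\,\Sigma+O(N^{(2k+1)\varepsilon-\delta/5})\leq O(N^{5\varepsilon})\,\Sigma+O(1).
\end{align*}
Hence $L(\theta)\leq\Sigma=O(N^{5\varepsilon})$. As $4k+90\leq49k$, we conclude that
\begin{align*}
\theta K^4L(\theta)^{18}=O\big(N^{(4k+90)\varepsilon-\delta/(5k)}\big)=O\big(N^{-\delta/(250k)}\big).
\end{align*}
For large $N$ this contradicts Lemma \ref{lem_1}. This establishes the main result.

\begin{theorem}\label{th_1}
Let $k\geq2$, $0<\delta\leq1$ and $\varepsilon=\delta/(250k^2)$, and let $N$ be sufficiently large in terms of $k$ and $\delta$. Let $G$ be a graph on $N$ vertices with maximum degree at most $N^{1/k+\varepsilon}$ and with at most $N^\varepsilon$ eigenvalues of absolute value greater than $N^{1/k-\delta}$. If $\mathcal H$ is a hypergraph on the same vertices, with all edges of size at least $3$ and girth at least $2k+2$, then fewer than
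\begin{align*}
N^{1+\frac1k-\varepsilon}
\end{align*}
edges of $\mathcal H$ contain an edge of $G$. $\square$
\end{theorem}

\section{Hypergraphs from polygons, equations and groups}
We check the spectral hypothesis in three situations. In the first two, a graph on $n$ vertices is placed in a set of $N\geq n$ vertices by adding isolated ones. This adds only zero eigenvalues.

\paragraph{Generalized polygons}
A generalized $(k+1)$-gon of order $(q,q)$ is a $(q+1)$-regular bipartite graph of diameter $k+1$ and girth $2k+2$. It has $n>q^k$ vertices. Apart from the simple eigenvalues $\pm(q+1)$, its eigenvalues have absolute value at most $2\sqrt q$, see \cite{BCN}. So for large $N$ it satisfies the hypothesis of Theorem \ref{th_1} with $\delta=1/(3k)$.

\paragraph{Algebraic graphs}
Say that a subset of $\mathbb F_q^j$ has \emph{complexity at most $M$} if $j\leq M$ and the subset is defined by a first-order formula of length at most $M$ in the language of rings, with parameters. A graph has complexity at most $M$ if its vertex set and adjacency relation do. We use Tao's algebraic regularity lemma \cite{Tao}, valid in every characteristic by \cite{PS}, in the following form. If a set $V$ and a relation $R\subseteq V\times V$ have bounded complexity, then there are partitions $V=\bigsqcup_iV_i=\bigsqcup_jV'_j$ into boundedly many parts, and numbers $d_{ij}\in[0,1]$, such that
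\begin{align*}
|R\cap(X\times Y)|=d_{ij}|X||Y|+O(q^{-1/4}|V|^2)\quad\textrm{for all }X\subseteq V_i,\ Y\subseteq V'_j.
\end{align*}
Thus, with $n=|V|$, the $0$--$1$ matrix of $R$ is a matrix of bounded rank plus a matrix $D$ with entries in $[-1,1]$ whose sum over every rectangle is $O(q^{-1/4}n^2)$. In the expansion
\begin{align*}
\tr(DD^{\mathsf T})^2=\sum_{a',b'}D(a',b')\sum_{a,b}D(a,b)D(a,b')D(a',b),
\end{align*}
each inner sum is $O(q^{-1/4}n^2)$. Hence $D$ has operator norm $O(q^{-1/16}n)$.

Now let $G$ be an $n$-vertex graph of complexity at most $M$ and maximum degree at most $Mn^{1/k}$, in which any two vertices are joined by at most $M$ paths of length $k$. The last condition holds whenever the girth of $G$ exceeds $2k$. Implied constants may now depend on $k$ and $M$. If $B$ is the adjacency matrix, then
\begin{align*}
B^k=R_1+\cdots+R_M+R',
\end{align*}
where $R_j$ is the matrix of the relation ``joined by at least $j$ paths of length $k$'', and $R'$ counts the walks that repeat a vertex. Each $R_j$ has bounded complexity. The matrix $R'$ is symmetric and nonnegative, with row sums $O(n^{1-1/k})$. Since $n\leq q^M$, the matrix $B^k$ is within $O(n^{1-\beta})$ in operator norm of a matrix of bounded rank, where $\beta=\min\{1/(16M),1/k\}$. So all but $O(1)$ eigenvalues of $G$ are $O(n^{(1-\beta)/k})$. For large $N$, Theorem \ref{th_1} applies with $\delta=\beta/(2k)$. We record both cases.

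\begin{theorem}\label{th_2}
Fix $k\geq2$ and $M\geq1$, and let $N$ be sufficiently large. Let $\mathcal H$ be a hypergraph on $N$ vertices, with all edges of size at least $3$ and girth at least $2k+2$. Let $G$ be a graph on a subset of these vertices.
\begin{enumerate}
\item If $G$ is a generalized $(k+1)$-gon of order $(q,q)$, then at most $N^{1+\frac1k-\frac1{750k^3}}$ edges of $\mathcal H$ contain an edge of $G$.
\item Suppose that $G$ is isomorphic to an $n$-vertex graph of complexity at most $M$ over a finite field, with maximum degree at most $Mn^{1/k}$ and at most $M$ paths of length $k$ between any two vertices. Then at most $N^{1+\frac1k-c}$ edges of $\mathcal H$ contain an edge of $G$, where $c=c(k,M)>0$. $\square$
\end{enumerate}
\end{theorem}

\paragraph{Symmetric hypergraphs}
Here the hypergraph supplies its own graph $G$. Let $\mathcal H$ be $r$-uniform, with $N$ vertices, at least one edge, and girth at least $2k+2$. Suppose that a group $\Gamma$ of automorphisms is transitive on the vertices, and that every nontrivial irreducible complex representation of $\Gamma$ has dimension at least $N^\beta$. Implied constants now depend on $k$ and $r$.

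Let $G$ join two vertices when they lie in a common edge. It is regular, of some degree $\Delta$. By the first observation, at least $k$ steps of a closed walk of length $2k$ in $G$ use an edge of $\mathcal H$ that was used earlier. Such a step can be made in at most $2kr$ ways. So the eigenvalues $\mu$ of $G$ satisfy $\sum\mu^{2k}=O(N\Delta^k)$. One of them is $\Delta$, whence $\Delta=O(N^{1/k})$ and $\sum\mu^{2k}=O(N^2)$.

We finish with the multiplicity argument of Sarnak and Xue \cite{SX}. Each eigenspace on the orthogonal complement of the constants is a representation of $\Gamma$ with no nonzero fixed vector, so its dimension is at least $N^\beta$. Thus all eigenvalues but one are $O(N^{1/k-\beta/(2k)})$. Every edge of $\mathcal H$ contains an edge of $G$, and Theorem \ref{th_1} with $\delta=\beta/(3k)$ gives our last result.

\begin{theorem}\label{th_3}
Fix $k\geq2$, $r\geq3$ and $0<\beta\leq1$, and let $N$ be sufficiently large. Suppose that an $r$-uniform hypergraph on $N$ vertices has girth at least $2k+2$ and a vertex-transitive group of automorphisms whose nontrivial irreducible complex representations all have dimension at least $N^\beta$. Then it has at most
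\begin{align*}
N^{1+\frac1k-\frac{\beta}{750k^3}}
\end{align*}
edges. $\square$
\end{theorem}

By \cite{LS}, the condition on representations holds for every vertex-transitive simple group of Lie type, with $\beta>0$ depending only on its rank.

\end{document}
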